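\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}

\title[Strong local decay for Zakharov--Kuznetsov]{Strong local energy decay for large solutions of the two-dimensional Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'endez, Mu\~noz, Poblete and Pozo proved that large solutions of the Zakharov--Kuznetsov equation in $\R^2$ decay along a sequence of times in certain growing boxes. We prove that every finite energy solution, and more generally every $L^2$ solution whose datum is $H^1$ on a right half-plane, satisfies
\[
\lim_{t\to\infty}\int_{|x|<L(t),\ y\in\R}\big(|\nabla u|^2+|u|^p\big)\dd x\dd y=0,\qquad 2<p<\infty,
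\]
whenever $L(t)=o(t)$. This region is optimal. The mass in any vertical strip of bounded width also tends to zero. The proof rests on the fact that the energy flux has a sign for data of any size, although the equation is focusing. For arbitrary $L^2$ data we prove decay in time average, with a power rate in the earlier boxes and a logarithmic rate in whole strips.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We study the long time behavior of real solutions of the Zakharov--Kuznetsov equation
\begin{equation}\label{ZK}\tag{ZK}
\partial_tu+\partial_x\Delta u+u\partial_xu=0,\qquad u=u(x,y,t),\quad (x,y)\in\R^2,\quad u(0)=u_0 .
\end{equation}
The problem is globally well-posed in $L^2(\R^2)$ \cite{Kin}. It conserves the mass and, when finite, the energy:
\[
M=\int u^2,\qquad E=\int e(u),\qquad e(u):=\tfrac12|\nabla u|^2-\tfrac16u^3 .
\]
For every $c>0$ there is a soliton $cQ(\sqrt c(x-ct),\sqrt c\,y)$, where $\Delta Q-Q+\frac12Q^2=0$. Solitons travel to the right and linear waves to the left, so solutions should decay in between.

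The first result of this kind for large data is due to M\'endez, Mu\~noz, Poblete and Pozo \cite{MMPP}. For the boxes
\begin{equation}\label{Omega}
\Omega(t)=\{|x|<t^b,\ |y|<t^{br}\},\qquad \tfrac13<r<3,\quad 0<b<\tfrac2{3+r},
\end{equation}
they showed that $\liminf_{t\to\infty}\int_{\Omega(t)}u^2=0$ for all $u_0\in L^2$, with a logarithmic rate along a sequence. For $u_0\in H^1$ and $r>1$ they obtained the same for $|\nabla u|^2$. These conditions force $b<\frac35$ for the mass and $b<\frac12$ for the gradient. They left open whether the limit exists, even for small data.

Our main result gives a true limit, up to the soliton region and with no restriction on $y$. Write
\[
S(L):=\{(x,y)\in\R^2:\ |x|<L\}.
\]
We assume that
\begin{equation}\label{H}
u_0\in L^2(\R^2),\qquad \nabla u_0\in L^2(\{x>x_0\})\quad\text{for some }x_0\in\R .
\end{equation}
This covers all $H^1$ data. It also covers data of infinite energy, such as arbitrary compactly supported $L^2$ functions.

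\begin{thm}[Strong decay]\label{T1}
Assume \eqref{H}, and let $L(t)>0$ satisfy $L(t)/t\to0$. Then, for every $2<p<\infty$,
\begin{equation}\label{main1}
\lim_{t\to\infty}\int_{S(L(t))}\big(|\nabla u|^2+|u|^p\big)(x,y,t)\dd x\dd y=0,
\end{equation}
and
\begin{equation}\label{main2}
\lim_{t\to\infty}\ \sup_{|x|<L(t)}\int_\R u^2(x,y,t)\dd y=0 .
\end{equation}
In particular, $u(t)\to0$ in $H^1(S(R))$ for every $R>0$.
\end{thm}

\begin{rem}
The region is optimal. If $\limsup L(t)/t>0$, a sufficiently slow soliton violates both \eqref{main1} and \eqref{main2}.
\end{rem}

\begin{rem}
Some hypothesis beyond $u_0\in L^2$ is needed for \eqref{main1}. The functions that are $H^1$ on the unit disc form a meagre subset of $L^2(\R^2)$, and the flow at each time is a homeomorphism of $L^2$. Hence, for generic $L^2$ data, $\nabla u(n)$ fails to be square integrable on the disc for every integer $n$.
\end{rem}

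In time average, the mass decays in regions that \eqref{Omega} does not reach: whole strips, and boxes with any $b<1$.

\begin{thm}[Mass decay in larger regions]\label{T2}
Assume \eqref{H}. Let $\Omega^*(t)$ be either the strip $S(t^{1/5})$, or the box $\{|x|<t^b,\ |y|<t^{(1-b)/4}\}$ with $\frac15<b<1$. Then
\[
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_{\Omega^*(t)}u^2\dd x\dd y\dd t=0 .
\]
\end{thm}

The next theorem strengthens \cite[Theorem 1.1]{MMPP} under the same hypothesis. The rate becomes a power. Moreover, there is decay in strips unbounded in $y$, and it includes the gradient.

\begin{thm}[Decay for $L^2$ data]\label{T3}
Let $u_0\in L^2(\R^2)$. There is a constant $C_M$, depending only on the mass, with the following properties.
\begin{enumerate}
\item[(i)] For $\Omega(t)$ as in \eqref{Omega} and $T\ge1$,
\[
\frac1T\int_0^T\!\!\int_{\Omega(t)}u^2\le C_MT^{-\delta},\qquad
\delta=\min\Big\{\frac{2-b(3+r)}3,\ b(3-r),\ b(3r-1)\Big\}>0 .
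\]
\item[(ii)] For $L\ge1$ and $T\ge2L^3$,
\[
\frac1T\int_0^T\!\!\int_{S(L)}|\nabla u|^2\le \frac{C_M}{\ln^{1/12}(T/L^3)},\qquad
\frac1T\int_0^T\sup_{|x|<L}\int_\R u^2\dd y\dd t\le \frac{C_M}{\ln^{1/24}(T/L^3)} .
\]
\end{enumerate}
\end{thm}

\begin{rem}
Under \eqref{H}, Theorem \ref{T1} answers the question of \cite{MMPP} for the gradient, for the $L^p$ norms with $2<p<\infty$, and for the mass on sets of bounded width. We do not prove a full limit for the mass in the growing boxes \eqref{Omega}, nor any full limit for general $L^2$ data. In those cases our results hold in time average, and hence along a set of times of density one. We do not treat dimension three.
\end{rem}

We now describe the proof of Theorem \ref{T1}. The virial functional of \cite{MMPP} is linear in $u$ and controls only time averages. We use instead the energy to the right of a vertical line. Formally $\frac{\mathrm d}{\mathrm dt}\int x\,e(u)=-\int q(u)$, where
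\begin{equation}\label{q}
q(f):=\tfrac12\big(2f_{xx}+f_{yy}+\tfrac12f^2\big)^2-\tfrac12f_{xx}^2 .
\end{equation}
Radiation carries positive energy to the left, and solitons carry \emph{negative} energy to the right. Both therefore contribute to $\int q$ with the same sign, which is not so for the flux of mass. The density $q$ has no pointwise sign, but its integral does.

\begin{thm}[Sign of the energy flux]\label{T4}
There is $c_0>0$ such that every real $f\in H^2(\R^2)$ satisfies
\[
\int q(f)\ge c_0\int N(f),\qquad N(f):=|D^2f|^2+f^4 .
\]
\end{thm}

It follows that the energy to the right of a slowly moving line is almost decreasing, with errors controlled by the mass alone. It converges, and the limit is the same for all such lines. So the flux through each line and the energy between two of them both tend to zero, which leads to \eqref{main1}.

\subsection{Related literature}
Equation \eqref{ZK} goes back to \cite{ZK}. The method of \cite{MMPP} develops that of Mu\~noz and Ponce for KdV \cite{MP}, where a full limit is obtained from an a priori bound in $L^\infty_tL^1_x$; see the survey \cite{Mun}. We know of no earlier full limit near the origin for \eqref{ZK} with general large data. Spatial decay on half-spaces is studied in \cite{MR}.

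The sign of the mass flux for linear waves is Kato's smoothing effect \cite{Kato}. Almost monotonicity of localized mass and energy, across regions where the solution is small, is a basic tool of Martel and Merle \cite{MM}; see \cite{CMPS} for \eqref{ZK}. Tao \cite{Tao} used the energy current of defocusing generalized KdV equations, which is pointwise nonnegative, to compare the centers of mass and energy. That comparison is studied for focusing equations in \cite{Foc}.

The proof of Theorem \ref{T4} adds a divergence to the integrand, in the spirit of \cite{JM}. The vector field is a regularization, valid for functions that change sign, of those used by Gidas and Spruck \cite{GS} for positive solutions. Lemma \ref{finite} is a form of propagation of regularity \cite{ILP,Men}. Theorem \ref{T3}(i) is the virial argument of \cite{MMPP} with scales frozen in time. In part (ii) the weight is built from the solution, as in interaction Morawetz estimates \cite{CKSTT,PV}.

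\subsection*{Organization of this paper}
Section \ref{S2} collects the weights and local conservation laws. Theorem \ref{T1} is deduced from Theorem \ref{T4} in Section \ref{S3}. Theorems \ref{T4}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively.

\section{Preliminaries}\label{S2}

Constants $c,C>0$ are absolute unless stated otherwise, and $C_M$ depends only on an upper bound for the mass. We use two facts on the Cauchy problem. Data in $H^\infty=\bigcap_kH^k$ give solutions in $C(\R;H^\infty)$ \cite{Fam}, which we call \emph{smooth}. The solution map extends continuously to a map from $L^2$ to $C([-T,T];L^2)$, for every $T$ \cite{Kin}.

\subsection{Weighted functions}
Let
\[
\phi(\xi)=\operatorname{sech}\xi,\qquad \psi(\xi)=\frac1\pi\int_{-\infty}^\xi\phi=\frac2\pi\arctan e^\xi .
\]
Then $|\phi'|,|\phi''|\le\phi$, $|\phi'''|\le C\phi$ and $0<\psi'\le\psi<1$. For a weight $\omega$ put
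\[
[f]_\omega:=\sup_K\Big(\|f\|_{L^2(K)}\sup_K\omega\Big),
\]
where $K$ runs over the unit squares with integer vertices.

\begin{lem}\label{GN}
Let $0<\omega\le1$, $|\nabla\omega|\le\omega$ and $\int f^2\le M$. For every $\epsilon>0$,
\[
\int|f|^3\omega\le\epsilon\int|\nabla f|^2\omega+C_{\epsilon,M}[f]_\omega .
\]
\end{lem}

\begin{proof}
By the Gagliardo--Nirenberg and Young inequalities,
\[
\int_K|f|^3\le C\|f\|_{L^2(K)}^2\|f\|_{H^1(K)}\le\epsilon'\int_K|\nabla f|^2+C_{\epsilon',M}\|f\|_{L^2(K)}^3 .
\]
Multiply by $\sup_K\omega\le C\inf_K\omega$ and sum over $K$.
\end{proof}

If $\int f^2\le M$, the fundamental theorem of calculus gives
\begin{equation}\label{trace}
\begin{aligned}
\sup_{|x|<L}\int_\R f^2\dd y&\le\frac M{2L}+2M^{1/2}\|\nabla f\|_{L^2(S(L))},\\
\sup_{y\in\R}\int_{-L}^Lf^2\dd x&\le2M^{1/2}\|\nabla f\|_{L^2(S(L))}.
\end{aligned}
\end{equation}

\subsection{Local conservation laws}
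Let $u$ be a smooth solution and $w=\Delta u+\frac12u^2$, so that $u_t=-w_x$. For weights $\varphi$, independent of $t$ in \eqref{id2}, integration by parts gives
\begin{align}
\frac{\mathrm d}{\mathrm dt}\int u\varphi&=\frac12\int u^2\varphi_x+\int u(\varphi_t+\Delta\varphi_x),\label{id1}\\
\frac{\mathrm d}{\mathrm dt}\int u^2\varphi&=-\int\big(3u_x^2+u_y^2-\tfrac23u^3\big)\varphi_x-2\int u_xu_y\varphi_y+\int u^2\Delta\varphi_x.\label{id2}
\end{align}
We also have $\partial_te(u)=-\operatorname{div}(w_x\nabla u)+\frac12\partial_x(w^2)$ and $q(u)=\frac12w^2+wu_{xx}$. Hence, for $\varphi=\varphi(x,t)$,
\begin{equation}\label{id3}
\frac{\mathrm d}{\mathrm dt}\int e(u)\varphi=-\int q(u)\varphi_x-\int wu_x\varphi_{xx}+\int e(u)\varphi_t .
\end{equation}
Take $\varphi=\psi(x/L)$ with $L\ge1$ in \eqref{id2}, and use Lemma \ref{GN}. This gives Kato's estimate in the form
\begin{equation}\label{Kato}
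\int_0^T\!\!\int\big(|\nabla u|^2+|u|^3\big)\phi\Big(\frac xL\Big)
\le C_M\Big(L+\frac T{L^2}+\int_0^T[u(t)]_{\phi(x/L)}\dd t\Big)\le C_M(L+T).
\end{equation}

\section{Strong decay. Proof of Theorem \ref{T1}}\label{S3}

For $X\in\R$ and $\ell\ge1$ define
\[
\E(t;X,\ell):=\int e(u(t))\,\psi\Big(\frac{x-X}\ell\Big),
\]
with the value $+\infty$ when the weighted integral of $|\nabla u(t)|^2$ is infinite. By Lemma \ref{GN},
\begin{equation}\label{coer}
\frac13\int|\nabla u(t)|^2\psi\Big(\frac{x-X}\ell\Big)-C_M\le\E(t;X,\ell)\le\int|\nabla u(t)|^2\psi\Big(\frac{x-X}\ell\Big)+C_M .
\end{equation}
Theorem \ref{T1} follows from two lemmas, which are proved at the end of the section.

\begin{lem}[Monotonicity]\label{mono}
Let $u$ be any $L^2$ solution and $t_1<t_2$. For all centers $X,X_1,X_2$ and scales $\ell,\ell_1,\ell_2\ge1$,
\begin{equation}\label{M1}
\E(t_2;X_2,\ell_2)\le\E(t_1;X_1,\ell_1)+CM\Big(\frac1{\ell_1^2}+\frac1{\ell_2^2}+\frac{\ell_1+\ell_2+|X_1-X_2|}{t_2-t_1}\Big),
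\end{equation}
\begin{equation}\label{M2}
\E(t_2;X,\ell)+\frac c\ell\int_{t_1}^{t_2}\!\!\int N(u)\,\phi\Big(\frac{x-X}\ell\Big)\le\E(t_1;X,\ell)+CM\frac{t_2-t_1}{\ell^5}.
\end{equation}
\end{lem}

\begin{lem}\label{finite}
If \eqref{H} holds, then $\E(2;0,1)<\infty$.
\end{lem}

\subsection{End of proof of Theorem \ref{T1}}
\emph{Step 1. A common limit.} Let $\E_*(t)=\E(t;0,\sqrt t)$. By \eqref{coer}, \eqref{M1} and Lemma \ref{finite}, this function is bounded on $[3,\infty)$. Again by \eqref{M1},
\[
\limsup_{t\to\infty}\E_*(t)\le\E_*(t_1)+CM/t_1\qquad\text{for every }t_1\ge3 .
\]
Thus $\E_*$ has a finite limit $\E_\infty$. Now use \eqref{M1} to compare $\E(t;X,\ell)$ with $\E_*(t/2)$ and with $\E_*(2t)$. We get
\begin{equation}\label{limit}
|\E(t;X,\ell)-\E_\infty|\le CM\Big(\frac1{\ell^2}+\frac{\ell+|X|}t\Big)+\varepsilon(t),
\end{equation}
where $\varepsilon(t)\to0$ does not depend on $X$ or $\ell$.

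\medskip
\emph{Step 2. No concentration.} Let $t_n\to\infty$, $X_n=o(t_n)$ and $Y_n\in\R$. Put
\[
v_n(x,y,t)=u(x+X_n,y+Y_n,t+t_n).
\]
We claim that $v_n(0)\to0$ in $L^2_{\rm loc}$. For fixed $R\ge1$ we have $\phi(x)\le\phi(x/R)$. So \eqref{M2} and \eqref{limit}, with $\ell=R$, give
\[
\limsup_{n\to\infty}\int_0^1\!\!\int v_n^4\,\phi(x)\le CMR\,(R^{-2}+R^{-5}).
\]
Since $R$ is arbitrary, the left side vanishes. For $\varphi\in C_c^\infty(\R^2)$, the functions $t\mapsto\int v_n(t)\varphi$ therefore tend to zero in $L^4(0,1)$. By \eqref{id1} and conservation of mass they are uniformly Lipschitz, so they tend to zero at $t=0$. Finally, $v_n(0)$ is bounded in $H^1_{\rm loc}$, by \eqref{coer} and \eqref{limit} with $\ell=1$. Rellich's theorem proves the claim.

\medskip
\emph{Step 3. The energy between two lines.} Enlarging $L=L(t)$, we may assume that $L\to\infty$. Let
\[
\omega_t=\psi\Big(\frac xL+1\Big)-\psi\Big(\frac xL-1\Big)=\frac1\pi\int_{-1}^1\phi\Big(\frac xL+a\Big)\dd a .
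\]
This weight is comparable to $\phi(x/L)$, and $|\nabla\omega_t|\le\omega_t/L$. By \eqref{limit},
\[
\int e(u(t))\,\omega_t=\E(t;-L,L)-\E(t;L,L)\longrightarrow0 .
\]
Moreover $[u(t)]_{\omega_t}\to0$. Indeed, Step 2 handles the squares that meet $S(\sqrt{tL})$, because $\sqrt{tL}=o(t)$, and $\omega_t\le Ce^{-\sqrt{t/L}}$ on all other squares. Lemma \ref{GN} with $\epsilon=1$ now gives
\[
\frac13\int|\nabla u(t)|^2\omega_t\le\int e(u(t))\,\omega_t+C_M[u(t)]_{\omega_t}\longrightarrow0 .
\]
Hence $u(t)\sqrt{\omega_t}$ is bounded in $L^2$ and its gradient tends to zero in $L^2$. By the Gagliardo--Nirenberg inequality it tends to zero in $L^p$ for $2<p<\infty$. This proves \eqref{main1}, and \eqref{main2} follows from \eqref{trace}. \qed

\subsection{Dynamics of $\E$. Proof of Lemma \ref{mono}}
Assume first that $u$ is smooth. Let $X(t)$ and $\ell(t)\ge1$ be continuous and piecewise $C^1$. Write $\xi=(x-X)/\ell$ and $\phi=\phi(\xi)$. We claim that
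\begin{equation}\label{diff}
\frac{\mathrm d}{\mathrm dt}\E(t;X(t),\ell(t))+\frac c\ell\int N(u)\phi\le CM\Big(\frac1{\ell^5}+\frac{\dot X^2+\dot\ell^2}\ell\Big).
\end{equation}

We begin by localizing Theorem \ref{T4}. Fix a smooth $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $a>0$ and $0<\epsilon<1$, apply the theorem to $u\,\chi((|\xi|-a)/\epsilon)$. Since $|q|\le CN$ pointwise,
\[
\int_{|\xi|<a}\big(q(u)-c_0N(u)\big)\ge-C\int_{a<|\xi|<a+\epsilon}\Big(N(u)+\frac{|\nabla u|^2}{(\epsilon\ell)^2}+\frac{u^2}{(\epsilon\ell)^4}\Big).
\]
Multiply by $-\phi'(a)$ and integrate over $a>0$. This produces the weight $\phi$ on the left, and a weight at most $3\epsilon\phi$ on the right. For a small absolute $\epsilon$ we obtain
\begin{equation}\label{loc}
\int q(u)\phi\ge\frac{c_0}2\int N(u)\phi-\frac C{\ell^2}\int|\nabla u|^2\phi-\frac{CM}{\ell^4}.
\end{equation}

Next, \eqref{id3} reads
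\[
\pi\ell\,\frac{\mathrm d\E}{\mathrm dt}=-\int q(u)\phi-\frac1\ell\int wu_x\phi'(\xi)-\int e(u)(\dot X+\dot\ell\xi)\phi .
\]
Put $\lambda=\ell^{-2}+|\dot X|+|\dot\ell|$ and $\tilde\phi=(1+\xi^2)^{1/2}\phi$. By \eqref{loc}, the bound $w^2\le CN(u)$ and Young's inequality,
\[
\pi\ell\,\frac{\mathrm d\E}{\mathrm dt}\le-\frac{c_0}4\int N(u)\phi+C\lambda\int\big(|\nabla u|^2+|u|^3\big)\tilde\phi+CM\lambda^2 .
\]
We have $\int|\nabla u|^2\tilde\phi=-\int u\Delta u\,\tilde\phi+\frac12\int u^2\partial_x^2\tilde\phi$ and $\tilde\phi^2\le C\phi$. Therefore
\begin{equation}\label{interp}
\int\big(|\nabla u|^2+|u|^3\big)\tilde\phi\le C\Big(M\int N(u)\phi\Big)^{1/2}+\frac{CM}{\ell^2}.
\end{equation}
Young's inequality now gives \eqref{diff}. Taking $X$ and $\ell$ constant gives \eqref{M2}.

To prove \eqref{M1}, set
\[
\tau=\tfrac15(t_2-t_1),\qquad \ell_j^*=(\ell_j^3+\tau)^{1/3},\qquad \Lambda=\ell_1^*+\ell_2^*+|X_1-X_2| .
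\]
Join $(X_1,\ell_1)$ to $(X_2,\ell_2)$ in five stages, each of duration $\tau$:
\begin{enumerate}
\item $X=X_1$ and $\ell^3=\ell_1^3+t-t_1$;
\item $X=X_1$ and $\sqrt\ell$ is affine, with $\ell$ going from $\ell_1^*$ to $\Lambda$;
\item $\ell=\Lambda$ and $X$ is affine, going from $X_1$ to $X_2$;
\item $X=X_2$ and $\sqrt\ell$ is affine, with $\ell$ going from $\Lambda$ to $\ell_2^*$;
\item $X=X_2$ and $\ell^3=\ell_2^3+t_2-t$.
\end{enumerate}
The integral of $\ell^{-5}+(\dot X^2+\dot\ell^2)/\ell$ is at most $C\ell_1^{-2}$ in the first stage and $C\ell_2^{-2}$ in the last. In the other three, $\ell\ge\tau^{1/3}$ and the integral is at most $C(\tau^{-2/3}+\Lambda/\tau)$. Since
\[
\Lambda\le\ell_1+\ell_2+|X_1-X_2|+2\tau^{1/3},\qquad \tau^{-2/3}\le\ell_1^{-2}+\ell_1/\tau,
\]
we get \eqref{M1}.

Finally, let $u$ be an $L^2$ solution. We may assume that the right side of \eqref{M1}, or of \eqref{M2}, is finite. Let $u^n$ be the smooth solutions whose data at time $t_1$ are mollifications of $u(t_1)$. Their masses are at most $M$, and $u^n\to u$ in $C([t_1,t_2];L^2)$. At any time where the weighted gradients are bounded in $L^2$, Lemma \ref{GN} applied to $u^n-u$ shows that the cubic parts of $\E$ converge. At time $t_1$ the weighted gradients converge strongly, because $\psi'\le\psi$, so the right sides converge. At time $t_2$ they are then bounded by \eqref{coer}. The left sides pass to the limit by weak lower semicontinuity. \qed

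\subsection{Proof of Lemma \ref{finite}}
For $H^1$ data this follows from conservation of energy. In general, mollify $u_0$. By lower semicontinuity it suffices to bound $\E(2;0,1)$ uniformly for the resulting smooth solutions, which we still call $u$. In this proof constants may depend on $x_0$, $M$ and $\|\nabla u_0\|_{L^2(x>x_0)}$.

Take $0\le\eta\in C_c^\infty((x_0+1,x_0+2))$ with $\int\eta^4=1$. Put $\varphi(x)=\int_{-\infty}^x\eta^4$ and $f=\eta^2u$. Then
\[
\eta^2w=\Delta f+r_1,\qquad 2\eta^4q(u)=(\Delta f+r_1)(3f_{xx}+f_{yy}+r_2),
\]
where $|r_j|\le C(|fu|+\eta|\nabla u|+|u|)$. Since $\int\Delta f\,(3f_{xx}+f_{yy})\ge\|\Delta f\|_2^2$, identity \eqref{id3} gives
\[
\frac{\mathrm d}{\mathrm dt}\int e(u)\varphi\le-\frac14\|\Delta f\|_2^2+C\int\big(f^2u^2+\eta^2|\nabla u|^2+u^2\big).
\]
The right side is bounded above by a constant, because
\[
\|f\|_\infty^2\le C\|f\|_2\|\Delta f\|_2,\qquad
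\int\eta^2|\nabla u|^2=-\int u\Delta f+\frac12\int u^2(\eta^2)'' .
\]
As $\varphi\ge0$ and $\varphi''$ is bounded, we have $(\varphi')^2\le C\varphi$. Thus
\[
\int|u|^3\varphi\le\|u\|_2\|u\sqrt\varphi\|_4^2\le C\|\nabla(u\sqrt\varphi)\|_2\le\int|\nabla u|^2\varphi+C .
\]
It follows that $\int|\nabla u(t)|^2\varphi\le C$ for $0\le t\le1$. By \eqref{Kato}, there is also $t_1\in[0,1]$ with $\int|\nabla u(t_1)|^2\phi(x)\le C$. Since $\psi\le C(\varphi+\phi)$, we get $\E(t_1;0,1)\le C$. Then \eqref{M1} gives $\E(2;0,1)\le C$. \qed

\section{The sign of the energy flux. Proof of Theorem \ref{T4}}\label{S4}

This section does not use the equation. Subscripts on $v$ denote partial derivatives. We need two inequalities with explicit constants.

\begin{lem}\label{two}
For real $v\in C_c^\infty(\R)$ and $v\in C_c^\infty(\R^2)$, respectively,
\begin{align}
4\int_\R v\,(v')^2&\le\int_\R\Big(v^4+\frac23(v'')^2\Big),\label{I1}\\
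4\int_{\R^2}v|\nabla v|^2&\le\int_{\R^2}\big(v^4+0.757\,v_{11}^2+1.027\,v_{22}^2+1.8\,v_{12}^2\big).\label{I2}
\end{align}
\end{lem}

\subsection{End of proof of Theorem \ref{T4}}
By density we may take $f\in C_c^\infty$. Write $f(x,y)=2v(x/\sqrt2,y)$. Then $q(f)=2[(\Delta v+v^2)^2-\frac14v_{11}^2]$. Since $\int v_{11}v_{22}=\int v_{12}^2$, we must bound from below
\[
I:=\int\Big((\Delta v+v^2)^2-\frac14v_{11}^2\Big)=\int\Big(\frac34v_{11}^2+v_{22}^2+2v_{12}^2+v^4-4v|\nabla v|^2\Big).
\]
Apply \eqref{I1} to $a\mapsto v(a,y\pm a)$, integrate in $y$, and average over the two signs. This gives
\begin{equation}\label{I3}
4\int v|\nabla v|^2\le\int\Big(v^4+\frac23v_{11}^2+\frac23v_{22}^2+4v_{12}^2\Big).
\end{equation}
Adding $\frac{11}{12}$ of \eqref{I2} to $\frac1{12}$ of \eqref{I3}, we find
\[
4\int v|\nabla v|^2\le\int\big(v^4+0.7495\,v_{11}^2+0.997\,v_{22}^2+1.984\,v_{12}^2\big).
\]
Hence $I\ge\frac1{2000}\|D^2v\|_2^2$. Then $\|\Delta v+v^2\|_2^2=I+\frac14\|v_{11}\|_2^2\le CI$, and so $\int v^4\le CI$ as well. \qed

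\subsection{An algebraic criterion}
Let $d\in\{1,2\}$. For $1\le i\le d$ take numbers $k_i>0$ and vectors $\mathbf f_i,\mathbf g_i\in\R^2$, with $\mathbf f_i\cdot\mathbf g_j=0$ for $i\ne j$. Put $\mathbf e=(1,0)$, $\mathbf m=\sum_i\mathbf f_i$, and
\[
c_i=\mathbf g_i\cdot\mathbf e,\quad \mu_i=\mathbf g_i\cdot\mathbf f_i,\quad n_i=(\mathbf m+2\mathbf f_i)\cdot\mathbf e,\quad
\mathbf a_i=\tfrac32\mathbf m+2\mathbf f_i,\quad \mathbf b_i=\mathbf m+\tfrac23\mathbf f_i .
\]
Define
\begin{gather*}
A_i=2n_i-4k_i(1-c_i),\qquad B_i=2k_i\mu_i-|\mathbf a_i|^2,\qquad C_i=\mathbf a_i\cdot\mathbf m-2n_i,\\
D=\mathbf m\cdot\mathbf e-\tfrac14|\mathbf m|^2,\qquad E_i=4k_i-2\mathbf a_i\cdot\mathbf b_i .
\end{gather*}
When $d=1$, all terms below that contain the index $2$ are to be omitted.

\begin{lem}\label{crit}
Suppose that for each $i$
\begin{equation}\label{cond}
A_i,B_i,D,E_i\ge0,\qquad C_i\ge-2\sqrt{B_iD},\qquad 27E_i^2\ge4|\mathbf b_i|^6 .
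\end{equation}
If $d=2$, let $\nu>0$ satisfy
\begin{equation}\label{nu}
\nu\,k_1k_2|\mathbf f_1-\mathbf f_2|^2\ge(k_1\mu_1+k_2\mu_2)^2 .
\end{equation}
Then, for real $v\in C_c^\infty(\R^d)$ and $\mathbf H=\sum_iv_{ii}\mathbf g_i$,
\[
4\int v|\nabla v|^2\le\int\big(v^4+|\mathbf H|^2+\nu v_{12}^2\big).
\]
\end{lem}

\begin{proof}
\emph{Step 1. An auxiliary function.} We define $\Gamma(v,s)$ for $v\in\R$ and $s>0$, and write $W=s\,\partial_s\Gamma$.

For $v\ge0$, let $\kappa>0$ solve $(v+\kappa)^2\kappa=s$. Put $R=v+\kappa$ and $\Gamma=R\kappa+\frac12\kappa^2$. Differentiating $s=R^2\kappa$ shows that $\mathrm d\Gamma=R^{-1}\mathrm ds-\kappa\dd v$. Thus
\begin{equation}\label{Gp}
\Gamma=R\kappa+\tfrac12\kappa^2,\qquad \partial_v\Gamma=-\kappa,\qquad W=R\kappa\qquad(v\ge0).
\end{equation}
For $v\le0$, put $\sigma=s^{1/3}$ and take
\begin{equation}\label{Gm}
\Gamma=\tfrac32\sigma^2-v\sigma,\qquad \partial_v\Gamma=-\sigma,\qquad W=\sigma^2-\tfrac13v\sigma\qquad(v\le0).
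\end{equation}
At $v=0$ we have $R=\kappa=\sigma$, so the formulas agree and $\Gamma$ is $C^1$. As $s\to0$, the three quantities $\Gamma,\partial_v\Gamma,W$ tend to zero, locally uniformly in $v$. We extend them by zero to $s=0$.

\medskip
\emph{Step 2. The vector field.} Evaluate these functions at the given $v$ and at $s=\sum_iv_i^2/k_i$. Write $v_i^2=k_is\theta_i$, with $\theta_i\ge0$ and $\sum_i\theta_i=1$. Let
\[
F_i=2v_i\big(c_iv_+^2-\mu_i\Gamma\big),\qquad v_+=\max(v,0).
\]
By Step 1, $F$ is a compactly supported $C^1$ vector field. Put
\[
\mathbf V_i=v_+^2\mathbf e-\Gamma\mathbf m-2W\mathbf f_i,\qquad \mathbf V=\sum_i\theta_i\mathbf V_i .
\]
Orthogonality gives $\mathbf g_i\cdot\mathbf V=c_iv_+^2-\mu_i\Gamma-2\mu_i\theta_iW$. By the chain rule,
\[
\operatorname{div}F=2\mathbf H\cdot\mathbf V+\sum_i\theta_ik_is\big(4c_iv_+-2\mu_i\partial_v\Gamma\big)
-4\,\frac{k_1\mu_1+k_2\mu_2}{\sqrt{k_1k_2}}\,Zv_{12},
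\]
where $Z=\operatorname{sgn}(v_1v_2)\,W\sqrt{\theta_1\theta_2}$. Also $|\mathbf V|^2=\sum_i\theta_i|\mathbf V_i|^2-4Z^2|\mathbf f_1-\mathbf f_2|^2$. Therefore
\begin{equation}\label{SOS}
\begin{aligned}
&v^4+|\mathbf H|^2+\nu v_{12}^2-4v|\nabla v|^2+\operatorname{div}F\\
&\quad=|\mathbf H+\mathbf V|^2+\Big[\nu v_{12}^2-4\,\frac{k_1\mu_1+k_2\mu_2}{\sqrt{k_1k_2}}\,Zv_{12}+4|\mathbf f_1-\mathbf f_2|^2Z^2\Big]+\sum_i\theta_i\Phi_i,
\end{aligned}
\end{equation}
with
\[
\Phi_i=v^4+k_is\big(4c_iv_+-4v-2\mu_i\partial_v\Gamma\big)-|\mathbf V_i|^2 .
\]
The bracket in \eqref{SOS} is nonnegative by \eqref{nu}. It remains to show that $\Phi_i\ge0$, since the lemma then follows by integrating \eqref{SOS}.

\medskip
\emph{Step 3. The sign of $\Phi_i$.} If $s=0$, then $\Phi_i=v^4-v_+^4\ge0$. Let $s>0$.

For $v\ge0$, \eqref{Gp} gives
\[
\mathbf V_i=v^2\mathbf e-\kappa\big(R\mathbf a_i-\tfrac12v\mathbf m\big),\qquad
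\mathbf e\cdot\big(R\mathbf a_i-\tfrac12v\mathbf m\big)=n_iR+\tfrac12\kappa\,\mathbf m\cdot\mathbf e .
\]
Expanding $|\mathbf V_i|^2$ and using $v^2R\kappa=vs-vR\kappa^2$, we find
\[
\Phi_i=A_i\,vs+\kappa^2\big(B_iR^2+C_iRv+Dv^2\big)\ge0 .
\]

For $v\le0$, write $v=-\sigma h$ with $h\ge0$. By \eqref{Gm}, $\mathbf V_i=-\sigma^2(\mathbf a_i+h\mathbf b_i)$, and so
\[
\Phi_i=\sigma^4\big(B_i+h\,(E_i-|\mathbf b_i|^2h+h^3)\big).
\]
The minimum of the cubic over $h\ge0$ is $E_i-2(|\mathbf b_i|^2/3)^{3/2}$, which is nonnegative by \eqref{cond}.
\end{proof}

\subsection{Choice of parameters. Proof of Lemma \ref{two}}
For $d=1$ take
\[
k_1=12,\qquad \mathbf f_1=(\tfrac32,0),\qquad \mathbf g_1=(\tfrac{13}{16},0).
\]
For $d=2$ take
\begin{align*}
k_1&=11.2,&\mathbf f_1&=(1,\,1.8),&\mathbf g_1&=0.348\,(2.4,\,0.7),\\
k_2&=13.5,&\mathbf f_2&=(0.7,\,-2.4),&\mathbf g_2&=0.492\,(1.8,\,-1).
\end{align*}
Then $\mathbf f_1\cdot\mathbf g_2=\mathbf f_2\cdot\mathbf g_1=0$ and $\mathbf m=(1.7,-0.6)$. The derived quantities are listed below. Entries without dots are exact.
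\[
\begin{array}{c|ccc}
 & d=1 & d=2,\ i=1 & d=2,\ i=2\\ \hline
c_i & 0.8125 & 0.8352 & 0.8856\\
\mu_i & 1.21875 & 1.27368 & 1.80072\\
n_i & 4.5 & 3.7 & 3.1\\
\mathbf a_i & (5.25,\,0) & (4.55,\,2.7) & (3.95,\,-5.7)\\
\mathbf b_i & (2.5,\,0) & (71/30,\,0.6) & (13/6,\,-2.2)\\ \hline
A_i & 0 & 0.01696 & 0.0224\\
B_i & 1.6875 & 0.537932 & 0.52694\\
C_i & -1.125 & -1.285 & 3.935\\
D & 0.9375 & 0.8875 & 0.8875\\
E_i & 21.75 & 20.023\ldots & 11.803\ldots\\
|\mathbf b_i|^2 & 6.25 & 5.961\ldots & 9.534\ldots
\end{array}
\]
In the first two columns, $C_i^2<1.7<4B_iD$ and $4|\mathbf b_i|^6<1000<27E_i^2$. In the third, $C_2>0$ and $4|\mathbf b_2|^6<3500<27E_2^2$. So \eqref{cond} holds in all cases.

For $d=1$ we have $|\mathbf g_1|^2=\frac{169}{256}<\frac23$, which gives \eqref{I1}. For $d=2$, condition \eqref{nu} holds with $\nu=0.56$, because
\[
(k_1\mu_1+k_2\mu_2)^2=38.574936^2<1489<0.56\cdot151.2\cdot17.73 .
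\]
Finally, $|\mathbf g_1|^2=0.7569$, $|\mathbf g_2|^2=1.02635\ldots$ and $2\mathbf g_1\cdot\mathbf g_2+\nu=1.7996\ldots$. Since $\int v_{11}v_{22}=\int v_{12}^2$, this gives \eqref{I2}. \qed

\section{Mass decay in larger regions. Proof of Theorem \ref{T2}}\label{S5}

Let $\ell=\ell(T)\to\infty$ with $\ell=o(T)$. By \eqref{M2} and \eqref{limit},
\[
\frac1T\int_T^{2T}\!\!\int N(u)\,\phi\Big(\frac x\ell\Big)\le o(1)\frac\ell T+\frac{CM}{\ell^4}.
\]
Inequality \eqref{interp} extends by mollification to every $L^2$ function for which its right side is finite. Together with H\"older's inequality in time, it yields
\begin{equation}\label{avg}
\frac1T\int_T^{2T}\|\nabla u(t)\|_{L^2(S(\ell))}\dd t\le o(1)\Big(\frac\ell T\Big)^{1/4}+\frac{C_M}\ell .
\end{equation}

For the strip, take $\ell=RT^{1/5}$ with $R\ge2$ fixed. By \eqref{avg} and the first inequality in \eqref{trace}, the average over $[T,2T]$ of the mass in $S(2T^{1/5})$ is at most $C_M/R+o(1)$. Since $R$ is arbitrary, this average tends to zero.

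For the box, take $\ell=(2T)^b$. By \eqref{avg} and the second inequality in \eqref{trace}, the average over $[T,2T]$ of the mass in $\Omega^*(2T)$ is at most
\[
C_MT^{(1-b)/4}\big(o(1)\,T^{-(1-b)/4}+T^{-b}\big).
\]
This tends to zero because $b>\frac15$. In both cases, summing over dyadic time intervals finishes the proof. \qed

\section{General $L^2$ data. Proof of Theorem \ref{T3}}\label{S6}

For $0<\epsilon\le1$ let $\zeta(x)=\pi(\psi(x)-\psi(\epsilon x))$. Then
\begin{equation}\label{zeta}
\zeta'(x)=\phi(x)-\epsilon\phi(\epsilon x),\qquad |\zeta^{(k)}(x)|\le Ce^{-\epsilon|x|}\quad(0\le k\le3).
\end{equation}
We argue with smooth solutions. The constants depend only on the mass, so the bounds on $u$ and $\nabla u$ pass to $L^2$ solutions by approximation and lower semicontinuity.

\subsection{Proof of (i)}
Let $A=T^b$, $B=T^{br}$ and $\varphi=A\zeta(x/A)\phi(y/B)$. Then $\|\varphi\|_2^2\le CA^3B/\epsilon$ and
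\[
\varphi_x=\omega_A-\epsilon\,\omega_{A/\epsilon},\qquad \omega_a:=\phi(x/a)\phi(y/B).
\]
For $a\ge A$ we have $|u\Delta\omega_a|\le\big(\frac14u^2+(A^{-2}+B^{-2})^2\big)\omega_a$ and $\int\omega_a=\pi^2aB$. So \eqref{id1} gives
\[
\frac{\mathrm d}{\mathrm dt}\int u\varphi\ge\frac14\int u^2\omega_A-\epsilon M-C\Big(\frac B{A^3}+\frac A{B^3}\Big).
\]
Integrate over $[0,T]$. Since $\omega_A\ge\phi(1)^2$ on $\Omega(t)$ for $t\le T$,
\[
\frac1T\int_0^T\!\!\int_{\Omega(t)}u^2\le C_M\Big(\epsilon+\Big(\frac{A^3B}{\epsilon T^2}\Big)^{1/2}+\frac B{A^3}+\frac A{B^3}\Big).
\]
The choice $\epsilon=(A^3B/T^2)^{1/3}\le1$ proves (i). \qed

\subsection{An interaction virial estimate}
Let $m_L(t)$ be the supremum of $\int_Ku^2(t)$ over the unit lattice squares $K$ that meet $S(L)$. To follow concentration at an unknown height $y$, we build the transverse weight from the solution. At a single scale the errors are as large as the main term. The gain comes from almost orthogonality between scales.

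\begin{lem}\label{inter}
Let $L\ge1$, and let $J\ge1$ be an integer with $(2^JL)^3\le T$. Then
\[
\frac1T\int_0^Tm_L(t)^2\dd t\le C_MJ^{-1/3}.
\]
\end{lem}

\begin{proof}
For $1\le j\le J$ put $\lambda_j=2^jL$ and
\[
g_j(y,t)=\int\phi\Big(\frac{y-y'}{\lambda_j^3}\Big)\phi\Big(\frac{x'}T\Big)u^2(x',y',t)\dd x'\dd y' .
\]
Let $G(t)=1+\int(|\nabla u|^2+|u|^3)\phi(x/T)$. By \eqref{Kato}, $\int_0^TG\le C_MT$. We have $0\le g_j\le M$. Since $1\le\lambda_j^3\le T$, identity \eqref{id2} and Minkowski's inequality give
\begin{equation}\label{gj}
\|g_j\|_{L^2_y}\le C_M\lambda_j^{3/2},\qquad
\|\partial_y^2g_j\|_{L^2_y}\le C_M\lambda_j^{-9/2},\qquad
\|\partial_tg_j\|_{L^2_y}\le C_M\lambda_j^{-3/2}G(t).
\end{equation}

Put $h_{j,k}(x)=\lambda_j^{-1/2}\zeta^{(k)}(x/\lambda_j)$ and
\[
\beta_j(t)=\max_{0\le k\le3}\Big\|\int u(x,\cdot,t)\,h_{j,k}(x)\dd x\Big\|_{L^2_y}.
\]
By \eqref{zeta}, $|\int h_{j,k}h_{j',k}|\le C\epsilon^{-1}2^{-|j-j'|/2}$. Schur's test for this Gram matrix gives $\sum_j\beta_j^2\le CM/\epsilon$. Hence, at every time,
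\begin{equation}\label{Bessel}
\sum_{j=1}^J\beta_j(t)\le C_M(J/\epsilon)^{1/2}.
\end{equation}

Now let $\Xi_j(t)=\lambda_j\int u\,\zeta(x/\lambda_j)\,g_j$. By \eqref{gj}, $|\Xi_j|\le C_M\lambda_j^3\beta_j\le C_MT\beta_j$. With $\zeta$ and its derivatives evaluated at $x/\lambda_j$, identity \eqref{id1} reads
\[
\Xi_j'=\frac12\int u^2\zeta'g_j+\int u\big(\lambda_j\zeta\,\partial_tg_j+\lambda_j^{-2}\zeta'''g_j+\zeta'\partial_y^2g_j\big).
\]
By \eqref{gj}, the last integral is at most $C_M\beta_jG$ in absolute value. A square $K$ that meets $S(L)$ lies in $|x|\le\lambda_j$, and $g_j\ge\phi(1)^2\int_Ku^2$ on it. Since $\zeta'\ge\phi-\epsilon$, we obtain
\[
\tfrac12\phi(1)^3m_L^2\le\Xi_j'+\tfrac12\epsilon M^2+C_M\beta_jG .
\]
Average over $j$ and over $t\in[0,T]$, and use \eqref{Bessel}. This gives
\[
\frac1T\int_0^Tm_L^2\le C_M\big(\epsilon+(\epsilon J)^{-1/2}\big).
\]
Take $\epsilon=J^{-1/3}$.
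\end{proof}

\subsection{Proof of (ii)}
Let $\rho=T/L^3$. For $2\le\rho\le2^{12}$ the claim follows from \eqref{Kato} and \eqref{trace}. Otherwise put
\[
L_1=\rho^{1/12}L,\qquad L_2=\rho^{1/6}L,\qquad J=\lfloor\tfrac16\log_2\rho\rfloor .
\]
Then $(2^JL_2)^3\le T$, and
\[
[u(t)]_{\phi(x/L_1)}\le m_{L_2}(t)^{1/2}+2M^{1/2}e^{-\rho^{1/12}} .
\]
By Lemma \ref{inter} and H\"older's inequality, the average of the right side over $[0,T]$ is at most $C_M(\ln\rho)^{-1/12}$. Since $L_1/T+L_1^{-2}\le2\rho^{-1/6}$, estimate \eqref{Kato} yields
\[
\frac1T\int_0^T\!\!\int_{S(L_1)}|\nabla u|^2\le C_M(\ln\rho)^{-1/12}.
\]
This passes to $L^2$ solutions and contains the first bound in (ii). The second follows from it by \eqref{trace}, applied on $S(L_1)$, and the Cauchy--Schwarz inequality in time. \qed

\end{document}
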